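\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[The index of klt Calabi--Yau surfaces]{The index of klt Calabi--Yau surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a projective klt surface with numerically trivial canonical class has index at most $21$ in every characteristic, including $2$ and $3$. The proof rests on an analysis of the canonical covering, which may be inseparable and non-normal.
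\end{abstract}

\maketitle

\section{Introduction}

A {\it klt Calabi--Yau surface} is a projective surface $X$ over an algebraically closed field $k$ with klt singularities and $K_X\equiv0$. Its {\it index} is the least $I>0$ with $IK_X\sim0$. If $X$ has only rational double points, then $I\le6$ (Bombieri and Mumford \cite{BM}). Otherwise $X$ is a rational log Enriques surface in the sense of Zhang \cite{Zh}. Over the complex numbers, the canonical covering of $X$ is an abelian surface or a $K3$ surface with rational double points, and Blache \cite{Bl} proved that $I\le21$.

If the characteristic $p$ divides $I$, the canonical covering is inseparable, and it may be a non-normal rational surface. Kawakami \cite{Ka} showed that the index has a bound independent of $k$, and noted that no explicit value was known. Bernasconi, Brivio, Kawakami and Witaszek \cite{BBKW} obtained the bound $21$ for globally $F$-split surfaces. Recently Bernasconi, Witaszek and Xu \cite{BWX} proved that $p\nmid I$ for $p>37$, and that $I\le66$ for $p>42$. Their second result allows a boundary with standard coefficients, and they ask for an explicit bound when $p<42$. We settle the case without boundary.

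\begin{theorem}\label{main}
A klt Calabi--Yau surface over an algebraically closed field of any characteristic has index at most $21$.
\end{theorem}

Kawakami \cite[Theorem 1.1]{Ka} proved Bogomolov--Sommese vanishing when $p$ exceeds $5$ and the Gorenstein index of every klt Calabi--Yau surface. His theorem now becomes effective.

\begin{corollary}
Let $(X,\Delta)$ be a projective log canonical surface pair in characteristic $p\ge23$ with $\kappa(K_X+\lfloor\Delta\rfloor)\ne2$. Then $(\Omega_X^{[i]}(\log\lfloor\Delta\rfloor)\otimes\cO_X(-D))^{**}$ has no non-zero section for any Weil divisor $D$ with $\kappa(D)>i$.
\end{corollary}

A counterexample to Theorem \ref{main} cannot be lifted to characteristic $0$, so it carries a twisted $1$-form. If $p\mid I$, this form is a multiple of the logarithmic form $\eta$ attached to the canonical covering, and the zero divisor of $\eta$ is big. The normalized covering then contains moving rational curves of small degree. We compare their degrees with the weights of the action of $\mu_I$.

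The zero divisor of $\eta$ is $p$ times the {\it conductrix}. This divisor was studied for Enriques surfaces in characteristic $2$ by Ekedahl and Shepherd-Barron \cite{ES}, and for Coble surfaces by Katsura and Kond\=o \cite{KK}. Our description of it by a logarithmic form, and its disjointness from the poles of that form, extend \cite[\S3]{KK} from index $2$ to arbitrary index. Actions of $\mu_n$ on $K3$ surfaces with rational double points were studied by Matsumoto \cite{Ma}. A canonical bundle formula like (\ref{anti}) is combined with rational curves in the work of Wang and Zhang \cite{WZ} and Chen, Wang and Zhang \cite{CWZ} on surfaces over imperfect fields. Lemma \ref{van} and \S\ref{last} adapt arguments of Ramanujam and Saint-Donat (see Reid \cite{Re}).

Section \ref{s2} collects the tools. Section \ref{s3} constructs the canonical covering, and Section \ref{s4} computes the cohomology of divisors supported on the conductrix. Section \ref{s5} deals with fibrations. The theorem is proved in Section \ref{s6} for $p\nmid I$, in Section \ref{s7} for odd $p\mid I$, and in Section \ref{s8} for $p=2$ and even $I$.

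\section{Preliminaries}\label{s2}

We work over an algebraically closed field $k$ of characteristic $p>0$.

\subsection{Vector fields and $1$-forms}
Let $\partial$ be a $p$-closed rational vector field on a normal variety $U$, with divisor $(\partial)$ and quotient $\pi:U\to U^\partial$. By Rudakov and Shafarevich \cite{RS},
\begin{equation}\label{RS}
K_U\sim\pi^*K_{U^\partial}+(p-1)(\partial).
\end{equation}
On a smooth variety, the Cartier operator sends regular closed $1$-forms to regular forms. Its kernel consists of the locally exact forms, and its fixed forms are logarithmic.

\subsection{Curves on normal surfaces}
We use Mumford's intersection numbers. If $P$ is nef and big, $Q\ge0$ and $P\cdot Q=0$, then the support of $Q$ is negative definite, and hence
\begin{equation}\label{zar}
H^0(P+Q)=H^0(P).
\end{equation}

\begin{lemma}\label{curve}
Let $\Sigma$ be a normal projective unirational surface with minimal resolution $\pi:\tilde\Sigma\to\Sigma$, and write $K_{\tilde\Sigma}+\Delta_\Sigma=\pi^*K_\Sigma$. Let $\Gamma$ be an integral general member of a moving linear system, and $\tilde\Gamma$ its proper transform. If $-K_\Sigma\cdot\Gamma>\Gamma^2$, then $\tilde\Gamma\cong\PP^1$ and
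$$-K_\Sigma\cdot\Gamma+\Delta_\Sigma\cdot\tilde\Gamma=\tilde\Gamma^2+2 .$$
For $\tilde\Gamma^2=0,1,2$ the system $|\tilde\Gamma|$ gives a ruling, a birational morphism to $\PP^2$, or a birational morphism to a quadric. An exceptional $(-\nu)$-curve meeting $\tilde\Gamma$ contributes at least $1-2/\nu$ to $\Delta_\Sigma\cdot\tilde\Gamma$. It contributes at least $1/\nu$ to $\Gamma^2-\tilde\Gamma^2$, with equality only if it meets $\tilde\Gamma$ once and meets no other exceptional curve.
\end{lemma}
\begin{proof}
Adjunction gives $2p_a(\tilde\Gamma)-2=\tilde\Gamma^2+K_\Sigma\cdot\Gamma-\Delta_\Sigma\cdot\tilde\Gamma<0$. So $\tilde\Sigma$ is rational and $|\tilde\Gamma|$ is free of dimension $\tilde\Gamma^2+1$. For the estimates, intersect $\Delta_\Sigma$ and $\pi^*\Gamma$ with the exceptional curve.
\end{proof}

\subsection{Genus 1 fibrations}
A relatively minimal genus $1$ fibration on a rational surface has at most one multiple fiber. If $\mu\ge1$ is its multiplicity and $F$ is a fiber, then $-K\equiv F/\mu$ (see \cite[Chapter 4]{CDL}). The log canonical thresholds of the Kodaira cycles are as follows.
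$$
\begin{array}{c|cccccccc}
\text{type}&{\rm I}_n&{\rm II}&{\rm III}&{\rm IV}&{\rm I}_n^*&{\rm IV}^*&{\rm III}^*&{\rm II}^*\\ \hline
\lambda&1&5/6&3/4&2/3&1/2&1/3&1/4&1/6
\end{array}
$$
Except for ${\rm I}_n$ and ${\rm I}_n^*$, the threshold is computed by a unique divisor, which has multiplicity at most $6$. The root lattice of a fiber has rank at least $10-12\lambda$, and these ranks add up to at most $8$. So any $\nu$ distinct fibers satisfy
\begin{equation}\label{rank}
\lambda_1+\dots+\lambda_\nu\ge(10\nu-8)/12 .
\end{equation}

\subsection{The Enriques lattice}
\begin{lemma}\label{lattice}
Let $g$ be an isometry of odd finite order of the even unimodular lattice of signature $(1,9)$. If the invariant lattice is anisotropic, then it has rank $2$ and $g$ has order $15$ or $21$.
\end{lemma}
\begin{proof}
The invariant lattice is hyperbolic of even rank. Let $f$ be the characteristic polynomial of $g$ on its complement, and $d$ the common absolute discriminant. The discriminant group is killed by $f(1)$. The form $\la(g-g^{-1})x,y\ra$ is alternating and $f(-1)=1$, so $df(1)$ is a square.

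Indefinite forms of rank at least $5$ are isotropic. In rank $4$ we have $f(1)\in\{27,3,7,15\}$. So at each prime the invariant lattice is even unimodular or has non-square discriminant, and it is isotropic. In rank $2$ it is anisotropic only if $f(1)$ is not a square. This leaves the products of cyclotomic polynomials $\Phi_3^2\Phi_5$ and $\Phi_3\Phi_7$.
\end{proof}

\subsection{Lifting to characteristic zero}
\begin{theorem}[Blache {\cite[Theorem C]{Bl}}]\label{blache}
In characteristic $0$, a klt Calabi--Yau surface has index at most $21$.
\end{theorem}

{\it From now on, $X$ is a counterexample to Theorem \ref{main} whose index $I\ge22$ is minimal.} Let $S$ be its minimal resolution and $K_S+\Delta$ the pull-back of $K_X$. Since $X$ is not canonical, $S$ is rational and $I$ is the least common denominator of the coefficients of $\Delta$ \cite[Lemma 3.12]{Ka}.

\begin{lemma}\label{alpha}
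There is a non-zero $\alpha\in H^0(S,\Omega^1_S(\log\Delta_{\rm red})\otimes\omega_S)$.
\end{lemma}
\begin{proof}
Otherwise $H^2(T_S(-\log\Delta_{\rm red}))=0=H^2(\cO_S)$, and $(S,\Delta_{\rm red})$ has a projective lifting to the Witt ring \cite[\S2.2]{Ka}. On the geometric generic fiber the lifted curves have the same intersection matrix, and $K+\Delta\equiv0$. Contracting them gives a klt Calabi--Yau surface of index $I$, contrary to Theorem \ref{blache}.
\end{proof}

\section{The canonical covering}\label{s3}

\subsection{The canonical covering as a hypersurface}
Let $W\to X$ extract exactly the exceptional divisors $E$ whose log discrepancy has the form $1/n_E$ with an integer $n_E\ge1$. Put $n_E=1$ for all other curves, and
$$B=\sum(1-1/n_E)E,\qquad\Theta=K_W+B.$$
Then $\Theta$ is the pull-back of $K_X$. Let $n_x$ be its Cartier index at $x\in W$. Choose a rational $2$-form $\varpi$ with divisor $K_W$, and put
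$$V={\rm Spec}_W\bigoplus_{j\in\ZZ}\cO_W(\lfloor j\Theta\rfloor)T^j.$$
This is a normal Cohen--Macaulay threefold with an action of $\Gm$, for which $T$ has {\it weight} $1$. The $\Gm$-invariant divisors on $V$ are the $\QQ$-divisors on $W$ whose coefficient along each $E$ lies in $\frac1{n_E}\ZZ$. We call them {\it invariant divisors}.

\begin{proposition}\label{smooth}
{\rm (1)} $V$ is smooth, and the stabilizer over $x\in W$ is $\mu_{n_x}$.

{\rm (2)} Let $E$ be a component of $B$. Its reduced preimage in $V$ is smooth. For some $e\ge1$, the number $e_x=n_x/n_E$ equals $e$ at two points of $E$ and $1$ elsewhere. On $W$ we have $E^2=-2n_E/e$, and $D\cdot E\in\frac1e\ZZ$ for every invariant divisor $D$.
\end{proposition}
\begin{proof}
The dual graph over a singular point of $X$ is a chain or a fork \cite[\S3.3]{Ko}. The branches of a fork have determinants $(n_i)=(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The central curve has log discrepancy $(\sum1/n_i-1)/(b-\sum q_i/n_i)$ with integers $b,q_i$. The denominator is an integral multiple of the numerator, so this curve appears on $W$.

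Take a chain or a branch, and prolong it at each end by a transversal curve or by the central curve. Attach to its curves $E_i$ vectors $v_i\in\Lambda=\ZZ^2$, consecutive ones forming a basis, with $v_{i-1}+v_{i+1}=-E_i^2v_i$. The divisors obtained by blowing up nodes correspond to primitive vectors in the cone spanned by the $v_i$. By adjunction, their log discrepancy is a linear form $a$. All other exceptional divisors have log discrepancy greater than $1$.

Put $\Lambda_0=\{v\in\Lambda:a(v)\in\ZZ\}$. The curves appearing on $W$ correspond to the points $n_Ev_E$ of $\Lambda_0$ on the line $a=1$. Two consecutive points form a basis of $\Lambda_0$. Let $C,C'$ be the corresponding curves, meeting at $x$. Then $n_x=[\Lambda:\Lambda_0]$, and $C/n_C$ and $C'/n_{C'}$ have intersection number $1/n_x$ at $x$. The form $a$ generates $\Lambda_0^*/\Lambda^*$ and the singularity is rational. So both divisors are locally linearly equivalent to multiples of $\Theta$. At the remaining points, $W$ and $B_{\rm red}$ are smooth, and such curves $C,C'$ clearly exist.

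The two divisors are therefore cut out on $V$ by homogeneous functions $g,g'$. Let $t$ be a local unit of weight $n_x$. The Cohen--Macaulay surface $t=1$ has degree $n_x$ over $W$. By the projection formula, $\cO_V/(g,g',t-1)$ has length $1$. This proves (1) and the smoothness in (2).

Adjunction gives $E^2/n_E=-2+\sum_x(1-1/e_x)$, which is negative. On a resolution, let $a_x$ be the log discrepancy of the neighbor of $E$ at $x$. Then $n_Ea_x$ has denominator $e_x$, and $\sum n_Ea_x\in\ZZ$ by adjunction. This is impossible for the triples $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, for a single denominator $e_x>1$, and for two unequal ones. Finally, an invariant divisor not containing $E$ meets it at $x$ with multiplicity in $\frac1{e_x}\ZZ$.
\end{proof}

A trivialization of $I\Theta$ is a unit $\varphi$ of weight $I$ on $V$. The {\it canonical covering} is
$$Z=\{\varphi=1\}={\rm Spec}_W\bigoplus_{j\in\ZZ/I}\cO_W(\lfloor j\Theta\rfloor).$$
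It is integral because $I$ is the exact order of $\Theta$. The form $\vol=T^{-1}\varpi\wedge dT/T$ has weight $-1$ and has no zeros or poles on $V$. Hence $\omega_Z\cong\cO_Z$. The field $k(Z)$ and the groups $H^i(Z,D)$, for invariant $D$, are graded by $\ZZ/I$. Serre duality pairs the weights $j$ and $1-j$. We identify homogeneous functions on $V$, up to powers of $\varphi$, with their restrictions to $Z$. Except in Section \ref{s5}, intersection numbers of invariant divisors are computed on $Z$.

Since $B$ is exceptional over $X$, we have the following fact.
\begin{equation}\label{const}
\parbox{0.8\textwidth}{A homogeneous function on $V$ with no poles outside $B$ is a scalar multiple of a power of $\varphi$.}
\end{equation}
Let $\varepsilon$ be the vector field of the $\Gm$-action. Its divisorial zeros lie over $B$. A form is {\it basic} if its contraction with $\varepsilon$ vanishes. A basic $2$-form of weight $j$ is $h\,i_\varepsilon\vol$ with $h$ of weight $j+1$. Therefore
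\begin{equation}\label{two}
\text{every regular basic $2$-form of weight $j\not\equiv-1\bmod I$ is zero.}
\end{equation}

\begin{lemma}\label{alphaV}
The section $\alpha$ defines a regular basic $1$-form of weight $1$ on $V$.
\end{lemma}
\begin{proof}
Send $\beta\otimes\varpi$ to $T\beta$. Only the curves $E\subset W$ lying over $\Delta$ need to be checked. Let $a\ge1$ be the log discrepancy of $E$ on $S$; if $a=1$, then $n_E\ge2$. A regular $2$-form on $S$ gives a function on $V$ of order at least $n_Ea-1\ge1$ along $E$. A logarithmic $1$-form has at most a simple pole there.
\end{proof}

\subsection{The conductrix}
In the rest of this section and in Section \ref{s4}, assume $p\mid I$. Write $I=qm$, where $q$ is a power of $p$ and $p\nmid m$, and put $L=I/p$. The form $\eta=d\varphi/\varphi$ is non-zero, regular and basic of weight $0$. Let $N$ be its zero divisor, and put
$$M=\bigoplus M_j=H^0(Z,N),\qquad\{u,v\}\,\vol=du\wedge dv\wedge\eta .$$
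Thus a homogeneous $u$ lies in $M$ if and only if $u\eta$ is regular. The bracket raises weights by $1$.

\begin{lemma}\label{M}
{\rm (1)} A regular basic $1$-form of weight $j\not\equiv-1$ lies in $M_j\eta$. In particular $\alpha=s\eta$ with $0\ne s\in M_1$.

{\rm (2)} $\{M_i,M_j\}\subset M_{i+j+1}$.

{\rm (3)} Every $t\in M_{pj}$ has the form $t=\sum_{l=0}^{p-1}u_l^p\varphi^l$ with $u_l\in M_{j-lL}$.

{\rm (4)} If Frobenius kills a non-zero class in $H^1(\cO_Z)_j$, then some non-constant $t\in M_{pj}$ has $u_0=0$. If $H^1(\cO_Z)=0$ and $L\nmid j$, then $t\mapsto u_0$ is injective.
\end{lemma}
\begin{proof}
(1) Apply (\ref{two}) to the wedge product with $\eta$.

(2) For $u\in M$, the vector field $\{u,\cdot\}$ corresponds under $\vol$ to the regular form $d(u\eta)$, and it kills $\varphi$. The Lie derivative of $v\eta$ along it is $\{u,v\}\eta$.

(3) By (\ref{two}), $dt\wedge\eta=0$, so $t\in k(V)^p(\varphi)$. The Cartier operator sends $t\varphi^{-l}\eta$ to $u_l\eta$.

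(4) Let $(b_{ab})$ be a cocycle of weight $j$ with $b_{ab}^p=g_a-g_b$. The forms $dg_a$ glue to a locally exact basic form $t\eta$, so $u_0=0$. If $t=c\varphi^l$, then $c=0$ or $p\nmid l$. In either case $t\eta$ is globally exact and the cocycle is trivial. Conversely, if $H^1(\cO_Z)=0$, then a locally exact form on $V$ is the differential of a global function, and (\ref{const}) applies.
\end{proof}

For $p^i\mid q$, let $V_i$ be the normalization of $V$ in $k(V)(\varphi_i)$, where $\varphi_i=\varphi^{1/(mp^i)}$. The last of these is $\Sigma\times\Gm$, where $\Sigma$ is the normalization of $Z$. Homogeneous functions on $V_i$ restrict to the elements of $k(Z)$ which are homogeneous modulo $q/p^i$. We say that these have {\it level $i$}.

The first, $V_0$, is \'etale over $V$. Its quotient $W_0=V_0/\Gm$ is a crepant model of the cyclic covering of $X$ of degree $m$. That covering is a klt Calabi--Yau surface \cite[Lemma 2.9]{BWX}. It has a point whose Gorenstein index is divisible by $q$, so it is rational. Hence $\Sigma$ is unirational, and
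\begin{equation}\label{tame}
H^1(\cO_Z)_j=0\quad\text{for }q\mid j .
\end{equation}

For $i\ge1$, let $\delta_i=\varphi_i\,\partial/\partial\varphi_i$ be the derivation of $k(V_i)$ over $k(V_{i-1})$. Let $A_i$ be its polar divisor, regarded on $\Sigma$. We put $\delta=\delta_1$ and call $A=A_1$ the {\it conductrix}.

\begin{proposition}\label{cond}
We have $pA=N$. If $p=2$, then $A$ is an invariant divisor on $V$. The rational $2$-form $\omega$ on $\Sigma$ defined by $\{u,v\}\omega=du\wedge dv$ satisfies
\begin{equation}\label{anti}
\dv\omega=-(p-1)\sum A_i .
\end{equation}
\end{proposition}
\begin{proof}
At a point of codimension one, write $\cO_{V_i}=\cO_{V_{i-1}}[w]$ and $\varphi_i=f(w)$ with $\deg f<p$. Then $\delta_i=\varphi_if'(w)^{-1}\partial_w$, so $A_i=\dv f'(w)$. We have $d\varphi_{i-1}=f'(w)^pd(w^p)$, and $d(w^p)$ does not vanish by normality. This gives the first two assertions. The conductor of $\cO_{V_{i-1}}[\varphi_i]\subset\cO_{V_i}$ is $(f'(w)^{p-1})$, and $\omega$ generates $\omega_Z$. This gives (\ref{anti}).
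\end{proof}

Let $f\in k(Z)$ have level $i$, with zero divisor $F_0$ and polar divisor $F_\infty$. We apply $\delta_i$ to $f$ by choosing a homogeneous lift to $V_i$; another choice adds a scalar multiple of $f$. We use three properties.
\begin{itemize}
\item[(D1)] $\delta_if$ has the same weight as $f$, also for the action of $\mu_m$. Its poles are bounded by $A_i+2F_\infty$.
\item[(D2)] The components of $f$ of level $i-1$ are its eigencomponents for $\delta_i$. So if $\delta_if\in k(f)$, they lie in $k(f)$.
\item[(D3)] Let $P$ be a nef and big divisor on $\Sigma$ coming from a $\Gm\times\mu_m$-invariant divisor on $V_i$. If $P\cdot A_l=0$ for all $l>i$, then $H^0(\Sigma,P)$ is graded modulo $I/p^i$.
\end{itemize}
For (D3), note that away from these $A_l$ the structure sheaf of $\Sigma\times\Gm$ is free over $\cO_{V_i}$ on powers of $\varphi^{1/I}$. So homogeneous components acquire new poles only along the $A_l$, and (\ref{zar}) applies.

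Let $H\subset H^0(\Sigma,A)$ be the span of the elements which are homogeneous modulo $L$. By Lemma \ref{M} (3),
\begin{equation}\label{H}
\{\tau^p:\tau\in H\}=\bigoplus_{p\mid j}M_j .
\end{equation}

\section{Properties of the conductrix}\label{s4}

For an invariant divisor $D$, let $\chi_j(D)$ be the weight $j$ part of $\chi(Z,D)$. Put $c(j)=\chi_j(D)-\chi_j(0)$.

\begin{lemma}\label{even}
We have $\sum c(j)=D^2/2$, so $D^2$ is even. If $D\ge0$ is supported on $N$, then $c(j+L)=c(j)$ and $D^2\in2p\ZZ$. Both assertions on $D^2$ hold also for invariant divisors on $V_0$.
\end{lemma}
\begin{proof}
The first assertion is the Riemann--Roch theorem on $Z$. On the orbit over $x\in W$, the function $\varphi$ is the $(I/n_x)$-th power of a coordinate. So $\eta$ can vanish there only if $n_x\mid L$. Hence $L\Theta$ is a numerically trivial Cartier divisor near $N$. Twisting $\cO_W(\lfloor D+j\Theta\rfloor)/\cO_W(\lfloor j\Theta\rfloor)$ by it does not change the Euler characteristic. The same proof works on $V_0$.
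\end{proof}

\begin{lemma}\label{pencil}
Let $k(\sigma)$ be algebraically closed in $k(Z)$, and let $\Gamma$ be a general fiber of $\sigma$ on $\Sigma$. The elements of level $i$ in $k(\sigma)$ generate a field $k(\sigma^{d_i})$, where $d_i$ is a power of $p$ and $d_{i-1}\in\{d_i,pd_i\}$. Moreover $d_0\Gamma^2\in\ZZ$ and $d_0^2\Gamma^2\in2\ZZ$.
\end{lemma}
\begin{proof}
The $p$-th power of an element of level $i$ has level $i-1$, which gives the first assertion. Let $k(t)$ be the weight $0$ part of $k(\sigma^{d_0})$, and let $\rho$ be the degree of $k(\sigma^{d_0})$ over it. Then $k(\sigma^{d_0})=k(t,v)$, where $v$ has level $0$ and $v^\rho=h(t)$. If $\rho>1$, then $h$ is not a $p$-th power, so it has order prime to $p$ at some point. The fiber of $t$ over that point is divisible by $\rho$ on $V_0$. So $d_0\Gamma$ is numerically equivalent to an invariant divisor on $V_0$. Such a divisor is Cartier on $\Sigma$ and has even square.
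\end{proof}

\begin{lemma}\label{van}
Assume $H^1(\cO_Z)=0$. Let $D\le N$ be a nef and big invariant divisor which contains the polar divisor of $s$. Then
$$\dim H^0(Z,D)_j=\begin{cases}c(j)+1&(j=0,1),\\ c(j)&(\text{otherwise}).\end{cases}$$
Moreover $c(j)\ge0$ for all $j$, $c(j)=0$ for $q\mid j$, and $p^2\mid I$.
\end{lemma}
\begin{proof}
We have $H^1(Z,-D)=H^0(\cO_D)/k$. Let $g\ne0$ be a homogeneous element of $H^0(\cO_D)$, and let $D'<D$ be the largest invariant divisor on which it vanishes. Then $-D'\cdot(D-D')\ge0$. A nef and big divisor is numerically connected, so $D'=0$. Thus $g$ is non-zero on each component. It is a section of a bundle of degree $0$, so it is a unit. Hence the weights of $H^0(\cO_D)$ form a subgroup $J\subset\ZZ/I$, each with multiplicity one.

The effective divisor $D+\dv s$ gives a subgroup $J'$ in the same way, and $J'\setminus\{0\}=1+(J\setminus\{0\})$. The two groups have the same order, so they are equal. If they are non-trivial, they contain $1$, and the equality fails. So $H^1(Z,D)=H^1(Z,-D)^*=0$. This proves the formula, and $c\ge0$ follows by periodicity.

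The space $\bigoplus_{q\mid j}M_j\eta$ consists of the regular basic forms of weight $0$ on $V_0$. The Cartier operator is injective on it, so it is spanned by forms $df/f$ with $f\in k(W_0)$. Regularity gives $\dv f=pG$ on $V_0$. Since $G\equiv0$ and $\chi(Z,G)=2$, the divisor $G$ is that of a homogeneous function. Hence $df/f\in k\eta$, and $c(j)=0$ for $q\mid j$. If $q=p$, periodicity then gives $c=0$, contrary to $D^2>0$.
\end{proof}

\section{Fibrations}\label{s5}

In this section intersection numbers are computed on $W$. A {\it fibration} is a morphism $f:W\to\PP^1$ with $f_*\cO_W=\cO_{\PP^1}$. If a non-constant homogeneous function has a polar divisor of square zero, then a power of it defines a fibration.

\subsection{Fibrations with vertical boundary}
\begin{lemma}\label{vert}
There is no fibration for which $B$ is vertical.
\end{lemma}
\begin{proof}
Otherwise contract $B$, resolve minimally, and pass to a relatively minimal model $S_0$. We get a rational genus $1$ fibration and a klt pair $(S_0,\sum b_iF_i)$ crepant to $X$. Here the $F_i$ are Kodaira cycles, $0<b_i<\lambda_i$, and $\sum b_iF_i\equiv F/\mu$. The index $I$ is the least common denominator of the $b_i$.

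Since $B$ contains no fiber, some divisor over each $F_i$ has log discrepancy $1$. Let $a_i$ be its log discrepancy on $S_0$ and $m_i$ its multiplicity in $F_i$. Then $b_i=(a_i-1)/m_i$, $a_i\ge2$ and $\lambda_i\le a_i/m_i$. Hence
$$b_i\ge(1-1/a_i)\lambda_i\ge\lambda_i/2,\qquad\theta_i:=m_i(\lambda_i-b_i)\le1 .$$

If only one $F_i$ occurs, then $b_1=1/\mu$ and $I\le12$. If $\mu\ge2$ and two non-multiple fibers occur, then (\ref{rank}) forces $b_i=\lambda_i/2$ and leaves room for no other fiber. Again $I\le12$.

Suppose that $\mu=1$ and at least three fibers occur. By (\ref{rank}) there are exactly three, and $\sum(b_i-\lambda_i/2)\le1/12$. A fiber with $a_i\ge3$ contributes at least $\lambda_i/6$ to this sum. By (\ref{rank}) there is at most one such fiber, and if there is one, the other two have $b_i=1/m_i\ge1/4$. If there is none, then $\sum1/m_i=1$. In both cases $I\le12$.

There remains the case of two fibers with $b_0+\mu b_1=1$. Then $I$ divides $m_1$ and $\mu m_0$, so
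$$(1-1/\mu)\lambda_1\le\lambda_1+\frac{\lambda_0-1}{\mu}=\frac{\theta_1}{m_1}+\frac{\theta_0}{\mu m_0}\le\frac{\theta_0+\theta_1}{I}\le\frac1{11}.$$
Either $\mu=1$ and $\{\lambda_0,\lambda_1\}$ is $\{5/6,1/4\}$ or $\{3/4,1/3\}$, or $\mu=2$ and $(\lambda_0,\lambda_1)=(5/6,1/6)$. In each case the second term equals $1/12$. Since $m_i\ge11$, our divisors do not compute the thresholds, so $\theta_i\le5/6$. This gives $I\le20$.
\end{proof}

\begin{corollary}\label{big}
Assume $p\mid I$. The polar divisor of $s$ is nef and big. If $H^1(\cO_Z)=0$ or $p=2$, then $p^2\mid I$.
\end{corollary}
\begin{proof}
If the polar divisor has square zero, we get a fibration for which $\Theta\sim\dv s$ is vertical, and then $B$ is vertical. If $q=2$, then $H^1(\cO_Z)=0$ by (\ref{tame}) and duality. Now apply Lemma \ref{van}.
\end{proof}

\subsection{Fibrations with horizontal boundary}
Let $f$ be a fibration with fiber class $F$, and let $t$ be a coordinate on the base. By Lemma \ref{vert}, the generic fiber is $\PP^1$. Let $n$ be the order of $\Theta$ on it. The horizontal multiplicities $n_E$, repeated according to degree, are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, for $n=2,3,4,6$ respectively.

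Write $n\Theta\sim\sum d_PF_P$ with $\sum d_P=0$. Let $r_P$ be the denominator of $d_P$, and $r$ the least common multiple of the $r_P$. Then $I=nr$, and each $F_P/r_P$ is an invariant divisor.

\begin{proposition}\label{fib}
Assume that $p\mid I$ or that $I$ is odd. If $W$ has a fibration, then $p=2$, $n=2$ and $H^1(\cO_Z)=0$. Moreover, if $N-\kappa F$ is numerically equivalent to an effective $\QQ$-divisor, then $\kappa\le4/r$.
\end{proposition}
\begin{proof}
Let $R$ be the sum of the horizontal components of $B$ which are inseparable over the base. On the generic fiber, $\Omega^1_W(\log B_{\rm red})\otimes\omega_W$ has a subbundle of degree $R\cdot F-2$ spanned by $dt$. The quotient has degree $(B_{\rm red}-R)\cdot F-4$. If $R=0$, it follows that $n=2$ and $\alpha\wedge dt\ne0$. Then $p\mid I$, and $p\mid r$ by Corollary \ref{big}. So $\eta=dh/h$ with $h\in k(t)$, contrary to $\alpha=s\eta$. Hence $R\ne0$, and $(p,n)$ is $(3,3)$, $(3,2)$, $(2,3)$, $(2,4)$ or $(2,2)$.

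\smallskip
(1) {\bf The first four cases.} The horizontal part of $B$ is $bR+b'E'$. Here $R$ is given by $y^p=g(t)$, $E'$ is the section $y=\infty$, and $b'=0$ only in the case $(3,3)$. The $I$-canonical form with divisor $-IB$ is $h(t)(dt\wedge dy)^I/(y^p-g)^{Ib}$. Put $d'_P=\ord_P(h\,dt^I)/r$, so that $d'_P\equiv\pm d_P\bmod\ZZ$ and $\sum d'_P=-2n$.

The integer $\nu_P=1+\ord_Pdg$ is prime to $p$. After a translation of $y$ we have $\ord_Pg=\nu_P$. Consider the monomial valuation which gives the values $p$ and $\nu_P$ to a parameter at $P$ and to $y$. Its log discrepancy is $pl_P$, where
$$l_P=d'_P/n+1+\nu_P(1/p-b).$$
On the toric model where it is the only component of the fiber, the different has coefficients $1-1/p$, $1-(1-b')/p$ and $b$. So it is the unique log canonical place of $(W,B+l_PF_P)$. Put $n'={\rm lcm}(n,p)$. The log discrepancies of this pair over $P$ lie in $\frac1{n'}\ZZ$. Take a component of $F_P$ not in $B$, of multiplicity $m_P$. Then $r_P\mid m_P$ and
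$$n'l_P=c_P/m_P,\qquad c_P\in\{1,\dots,n'\},\qquad c_P=n'\ \Rightarrow\ m_P=p .$$

In the case $(3,3)$, we get $3l_P=2/\kappa_P$ with positive integers $\kappa_P$. Since $\sum(\nu_P-1)=-2$, we have $\sum(2-3l_P)=4$, that is, $\sum(1-1/\kappa_P)=2$. So $r\le3$, a contradiction.

In the other three cases $r\ge6$. Intersecting $F_P/r_P$ with $E'$ shows, by Proposition \ref{smooth}, that only two $d_P$ are non-integral, say $d_0$ and $d_\infty$. Both have denominator $r$, and $c_0/m_0+c_\infty/m_\infty$ is an integer. Thus $r\le2(n'-1)$. For $n=2$ this gives $I\le20$. For $n=4$ it gives $r=6$ and $4l_0=1/2$, so that $r_0=2$, a contradiction. For $n=3$ it gives $8\le r\le10$, $m_0=m_\infty=r$ and $c_0+c_\infty=r$. The formula $6l_P=2d'_P+6-\nu_P$ shows $c_0\equiv c_\infty\equiv r\bmod2$. So $r=8$ and $c_0=4$, and then $r_0=4$, a contradiction.

\smallskip
(2) {\bf The case $(2,2)$.} Here $r\ge12$ is even, and $\eta=dh/h$ with $\dv h=\pm r\sum d_PP$. Let $E$ be a component of $R$, of degree $d$ over the base, and let $e$ be as in Proposition \ref{smooth}. Then $E^2=-4/e$ and $r\mid de$.

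At a general point of $E=\{x=0\}$, the threefold $V$ has coordinates $(\xi,y,\lambda)$ with $x=\xi^2\lambda$. Since $E$ is inseparable over the base, $\eta=x(a\,d\lambda/\lambda+a'dy)$ with $a|_E\ne0$. The form $\eta$ does not vanish along the other horizontal curves. So the horizontal part of $N$ is $R$. On the smooth surface over $E$, the group $\Gm/\mu_2$ acts with vector field $\lambda\partial_\lambda$. Contracting it with the saturation of $\eta$ gives a non-zero homogeneous section of $\cO(-N)$ on that surface. Hence $N\cdot E\le0$.

Suppose $N\equiv\kappa F+Q$ with $Q\ge0$. Since $Q\cdot F=R\cdot F$, we may choose $E$ with coefficient at most $1$ in $Q$. Then $0\ge\kappa d-4/e$, so $\kappa\le4/r$.

If $dh/h$ has order $o_P\ge0$ at $P$, then $N\ge(o_P+1-1/r_P)F_P$. The form $dh/h$ has at least two poles, all simple and all at points with $r_P>1$. So three points with $r_P>1$ would allow $\kappa=1/2$, which is impossible. Hence only $d_0$ and $d_\infty$ are non-integral.

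Suppose $H^1(\cO_Z)\ne0$. By (\ref{tame}), Frobenius is nilpotent on it, and by duality it has a non-zero class of even weight. Lemma \ref{M} (4) then gives
\begin{equation}\label{u}
\text{a non-constant $u\in H^0(Z,A)$, homogeneous of even weight.}
\end{equation}
This deduction uses only $p=2$ and $4\mid I$. On $V$ the function $u$ has even order along $R$, while $A$ has multiplicity one there. So $u$ has no horizontal poles, and $N\ge2F_P/r_P$ for some $P$. The bound on $\kappa$ gives $P\in\{0,\infty\}$. On a resolution, $F_P$ has a component of multiplicity one. The divisor $L\Theta$ is not integral along it, because $rd_P$ is odd. But $L\Theta$ is Cartier near $N$ by the proof of Lemma \ref{even}, a contradiction.
\end{proof}

\section{The case where $p$ does not divide the index}\label{s6}

\begin{theorem}\label{T1}
The characteristic divides $I$.
\end{theorem}
\begin{proof}
Suppose not. Then $Z$ is smooth and transversal to $\varepsilon$, and $\alpha$ restricts to a non-zero regular $1$-form. So $Z$ is not a $K3$ surface \cite{RS}. By \cite{BM} it is abelian, (quasi-)hyperelliptic, or an Enriques surface with $p=2$. A generator $g$ of $\mu_I$ acts on $H^0(\omega_Z)$ with order $I$.

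If $Z$ is abelian, the linear part of $g$ has order $I$ and an integral characteristic polynomial of degree $4$. So $I\le12$.

If $Z$ is (quasi-)hyperelliptic, then $p\le3$ because $\omega_Z$ is trivial. The Albanese map descends to a fibration on $W$. Here $r$ is the order of an automorphism of an elliptic curve with rational quotient. So $n,r\in\{2,3,4,6\}$. Both are prime to $p$, and hence $I\le16$.

Let $Z$ be an Enriques surface, so that $I$ is odd. Suppose that $g$ fixes a non-zero isotropic class. Choose such a class $v$ of least positive degree with respect to an invariant polarization. If $v\cdot C<0$ for the sum $C$ of an orbit of $(-2)$-curves, then $C^2<0$. The orbit has odd length, so its curves are disjoint. The product of their reflections commutes with $g$ and lowers the degree of $v$. Thus $v$ is nef. It defines a $g$-invariant genus $1$ fibration, contrary to Proposition \ref{fib}.

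By Lemma \ref{lattice}, the invariant part of ${\rm Num}(Z)$ has rank $2$, and $g$ has order $15$ or $21$ on ${\rm Num}(Z)$. Every divisor of $I$ is the index of an intermediate covering of $X$. The minimality of $I$ therefore gives $I=45$ or $63$. So $h=g^{I/3}$ is numerically trivial.

Let $h$ have $a$ isolated fixed points and $b$ fixed curves. These curves lie over $B$, so they are $(-2)$-curves, and the Lefschetz formula gives $a+2b=12$. The minimal resolution of $Z/h$ is rational with Picard number $10+a$. Its anticanonical class is $\frac13$ of the sum of $a$ curves of square $-3$, plus $\frac23$ of the sum of $b$ curves of square $-6$. So $-a=-a/3-8b/3$, and $b=2$. Since $g$ has odd order, it preserves both fixed curves. Together with an invariant ample class they span an invariant lattice of rank $3$, a contradiction.
\end{proof}

\section{The case of odd characteristic}\label{s7}

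Assume that $p$ is odd and divides $I$. By Proposition \ref{fib}, $W$ has no fibration. In this section, weights of functions on $\Sigma$ are taken modulo $L$.

\subsection{Linear systems below the conductrix}
\begin{proposition}\label{sys}
Let $U\subset k(Z)$ be a finite-dimensional subspace, graded modulo $L$, with $k\subsetneq U$. Let $P$ be its polar divisor on $\Sigma$. Assume that $A-P\equiv Q$ with $Q\ge0$. Then $U\not\subset k(Z)^p$, and one of the following holds.
\begin{itemize}
\item[(a)] $p\le5$ and $U=\la1,\tau\ra$ with $\tau$ homogeneous. The function $\tau$ defines a ruling of $\tilde\Sigma$, $P^2=2/p$, and $\delta\tau$ has degree $1$ or $2$ on a general fiber.
\item[(b)] $p=3$, $H=\la1,x,y\ra$ and $k(Z)=k(x,y)$, where $x,y$ are homogeneous and are not eigenvectors of $\delta$. Either $\{x,y\}=y$ and $y\,\delta x$ is a polynomial of degree at most $4$; or $\{x,y\}=1$ and $\delta x,\delta y$ are polynomials of degree at most $4$ with linearly dependent quartic parts.
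\end{itemize}
\end{proposition}
\begin{proof}
The divisor $pP$ is invariant, and $P^2>0$ because there is no fibration. Write $P\equiv\rho\Gamma$, where $\Gamma$ is a reduced component of a general member of the system. By (\ref{anti}), Lemma \ref{curve} applies and gives
\begin{equation}\label{ineq}
(p-1)\rho\Gamma^2\le(p-1)A\cdot\Gamma\le(p-1)\sum A_i\cdot\Gamma+\Delta_\Sigma\cdot\tilde\Gamma=\tilde\Gamma^2+2 .
\end{equation}
We shall find $\rho=1$ in every case, so that $U\not\subset k(Z)^p$.

\smallskip
(1) {\bf The case $\tilde\Gamma^2=0$.} In the notation of Lemma \ref{pencil}, $U\subset k(\sigma^{d_1})$ and $\rho=\rho'd_1$ with $\rho'\ge\dim U-1$. Since $p$ is odd, $d_0\Gamma^2$ is a positive even integer. So
$$2\le d_0\Gamma^2\le pd_1\Gamma^2\le\frac{2p}{(p-1)\rho'}\le\frac3{\rho'}.$$
Hence $\rho'=1$, $d_0=pd_1$ and $P\cdot\Gamma=2/p$. Also $U=\la1,\tau\ra$ with $k(\tau)=k(\sigma^{d_1})$.

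Suppose $d_1>1$. Then $q>p$, and $\tau'=\tau^{1/p}$ has level $2$ and generates $k(\sigma^{d_2})$. By (D1) and (\ref{ineq}), the degree of $\delta_2\tau'$ on $\Gamma$ is at most $2/(p-1)-2/p+4/p^2<1$. So $\delta_2\tau'\in k(\tau')$, and (D2) gives $d_1=d_2$, a contradiction. Thus $\rho=1$.

Since $d_0\ne d_1$, property (D2) shows that $\delta\tau$ is not constant on $\Gamma$. Its degree is at most $2/(p-1)+4/p$. This is less than $3$, and less than $1$ for $p\ge7$. So (a) holds.

\smallskip
(2) {\bf The case $\tilde\Gamma^2>0$.} Then (\ref{ineq}) gives $p=3$ and $\rho=1$. The numbers $3\Gamma^2$ and $3A\cdot\Gamma$ are integers, and $9\Gamma^2$ is even. Hence
$$(\tilde\Gamma^2,\Gamma^2)=(1,4/3)\text{ or }(2,2),\qquad A\cdot\Gamma=\Gamma^2.$$
In the first case, an exceptional curve meeting $\tilde\Gamma$ has square at most $-3$, while $\Delta_\Sigma\cdot\tilde\Gamma\le1/3$. So $\tilde\Gamma$ meets exactly one exceptional curve $E$, an isolated $(-3)$-curve. It maps to a line $\ell\subset\PP^2$.

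In both cases $Q\cdot\Gamma=0$, and $A_i\cdot\Gamma=0$ for $i\ge2$. The image of $\pi^*A$ is a line plus $\ell/3$ in the first case, and a plane section of the quadric in the second. It follows that $A-Q\in|P|$. By (\ref{zar}) and (D3), $H=H^0(\Sigma,A-Q)$. So $H$ gives homogeneous affine coordinates on the plane or the quadric, with this line or plane section at infinity.

Consider the plane. The polar divisor of $\omega$ is twice the line at infinity plus $\ell$. So $\{x,y\}$ is an equation of $\ell$. It is homogeneous, and we may take it to be $y$ or $1$. By (D1), $\delta x$ and $\delta y$ are sections of $3(A-Q)$. This gives the degree bounds. This divisor has degree $0$ on $E$, which gives the dependence of the quartic parts. An eigenvector of $\delta$ would be homogeneous modulo $I$. Its polar divisor would have even square at most $4/3$, and so would give a fibration. Thus (b) holds.

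We exclude the quadric. Here $L\ge8$, and $\mu_L$ acts on the quadric. If it is a cone, its ruling is given by a homogeneous function. The polar divisor of that function has square at most $1/2$ by the Hodge index theorem. But the only possible values of $P^2$ are $2/3$, $4/3$ and $2$. So the quadric is smooth. Its rulings are interchanged by $\mu_L$, since there is no fibration.

Suppose that the conic at infinity is smooth. Then the equation is $g(x_1,x_2,x_3)=1$, where $g$ is a non-degenerate quadratic form of weight $0$. So $2\sum{\rm wt}(x_i)=0$. Also $\{x_1,x_2\}$ is a multiple of $\partial g/\partial x_3$, so $\sum{\rm wt}(x_i)=-1$. Then $L\le2$, a contradiction.

Hence $H=\la1,x,y,xy\ra$ with $\{x,y\}=1$, where $x$ and $y$ have the same weight $w$ modulo $L/2$. Since $2w\equiv-1$, the number $L/2$ is odd and at least $5$. By (D1), $\delta x$ and $\delta y$ have bidegrees at most $(3,1)$ and $(1,3)$. They have weight $w$, so they lie in $\la x,y\ra$. This space is therefore spanned by elements of level $0$. Its polar divisor is invariant on $V_0$, is supported on $N$, and has square $2$. This contradicts Lemma \ref{even}.
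\end{proof}

\subsection{Comparison of weights}
\begin{lemma}
$H^1(\cO_Z)\ne0$.
\end{lemma}
\begin{proof}
Otherwise apply Lemma \ref{van} to the polar divisor of $M$; in particular $p\mid L$. We look for independent homogeneous $u_1,\dots,u_{p-1}\in M$ whose weights are congruent modulo $L$ and whose ratios are $p$-th powers in $k(Z)$.

If $c(j)>0$ for some $j$ divisible by $p$, they exist by periodicity and (\ref{H}). If not, choose $j$ with $c(j)>0=c(j+2)$. Then $M_{j+2+lL}=0$ for at least $p-1$ values of $l$ modulo $p$. For these $l$, the space $M_{j+lL}$ commutes with $s$. A ratio $t$ of two such elements is killed by $\varepsilon$ and commutes with $s$. Since $\varepsilon s=s$, this gives $dt\wedge\eta=0$, as required.

Apply Proposition \ref{sys} to the span of the $(u_i/u_1)^{1/p}$. In case (a) we have $p=3$, and the weight of $\tau$ has order at most $3$. So $2\ge[k(Z):k(\tau,\delta\tau)]\ge L/3$, and $I\le18$. In case (b), $\dim H=3$. But $\dim H=1+\sum_{3\mid j}c(j)\equiv1\bmod3$ by (\ref{H}).
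\end{proof}

\begin{theorem}\label{T2}
The characteristic is $2$.
\end{theorem}
\begin{proof}
We continue to assume that $p$ is odd. By Lemma \ref{M} (4), a non-zero class in $H^1(\cO_Z)_j$ killed by Frobenius gives a non-constant $\tau\in H$ of weight $j$. We claim that $p\nmid j$. For $q=p$ this is (\ref{tame}). If $p$ divides both $L$ and $j$, then the components $u_l$ of $\tau$ are $p$-th powers by (\ref{H}). So $\tau$ is a $p$-th power, contrary to Proposition \ref{sys}.

Frobenius is nilpotent on $H^1(\cO_Z)$ and multiplies weights by $p$, so the claim shows that it is zero. By duality, there are non-constant homogeneous elements of $H$, possibly equal, whose weights satisfy
\begin{equation}\label{dual}
w+w'\equiv1\bmod L .
\end{equation}
Now apply Proposition \ref{sys} to $U=H$.

\smallskip
{\bf Case (a).} Here $2w\equiv1$, so $L$ is odd and $w$ is a unit. The derivation $\xi=\{\tau,\cdot\}$ has weight $3w$. The function $z=\xi\delta\tau$ has weight $4w$. It is non-zero because $\delta\tau$ is separable on $\Gamma$. The poles of $d\tau\wedge d\delta\tau$ are bounded by $P+(A+2P)+A_{\rm red}$. So those of $z$ are bounded by $3P-(p-3)A$.

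If $p=5$, then $z$ has poles at most $P$, so it is constant on $\Gamma$ and lies in $\la1,\tau\ra$. Then $L$ divides $4$ or $3$, and $I\le20$.

Let $p=3$, so that $L\ge9$. By (\ref{anti}), $\xi$ has no poles on $\Sigma$, and it preserves $H^0(\Sigma,3P)$. It is also a regular vector field on the generic fiber $\PP^1_{k(\tau)}$. So $\xi^3=\lambda\xi$ with $\lambda\in k(\tau)$. All the $\lambda^iz=\xi^{2i}z$ lie in $H^0(\Sigma,3P)$, so $\lambda$ is constant. Its weight is $6w\ne0$, and hence $\xi^2z=0$.

The last non-zero element among $z,\xi z$ is inseparable of degree at most $2$ on $\Gamma$, hence constant on $\Gamma$. So it is a polynomial in $\tau$ of degree at most $3$. Its weight is $4w$ or $7w$. This gives $L\le7$, a contradiction.

\smallskip
{\bf Case (b).} Here $L\ge8$. The function $\delta x$ contains a monomial $x^iy^j\ne x$ of the same weight as $x$, and similarly for $y$.

Suppose $\{x,y\}=y$. Then ${\rm wt}(x)=-1$, and the monomial has $i\ge0$, $j\ge-1$ and $i+j\le3$. By (\ref{dual}), either ${\rm wt}(y)=2$ or $2\,{\rm wt}(y)=1$. Accordingly $L$ divides $1-i+2j$ or $2-2i+j$. In the given range these integers have absolute value at most $7$, and they vanish only for $(i,j)=(1,0)$. This is a contradiction.

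Suppose $\{x,y\}=1$. Then ${\rm wt}(x)+{\rm wt}(y)=-1$. By (\ref{dual}) we may assume $2\,{\rm wt}(x)=1$, so that ${\rm wt}(y)=-3\,{\rm wt}(x)$. For $\delta y$ we need $L\mid i-3j+3$ with $i+j\le4$. This forces $L=9$, and the only possible monomial is $y^4$. For $\delta x$ the only possible monomial is then $xy^3$. So the quartic parts are independent, a contradiction.
\end{proof}

\section{The case of characteristic two}\label{s8}

By Theorems \ref{T1} and \ref{T2} and Corollary \ref{big}, we have $p=2$ and $4\mid I$. Let $\cB\subset V$ be the fixed locus of $\mu_2$. Since $\vol$ has odd weight, $\cB$ is a smooth divisor. It lies over the components of $B$ with even $n_E$. The order of a homogeneous function along $\cB$ has the parity of its weight.

\subsection{A derivation of weight one}
\begin{lemma}\label{der}
There is a non-zero rational vector field $\partial$ of weight $1$ on $V$ such that $\partial\varphi=0$, $(\partial)\ge N-\cB$, $\partial M\subset k$, and $\partial M_j=0$ for $j\ne-1$. Its kernel $K'$ has index $2$ in $k(Z)$.
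\end{lemma}
\begin{proof}
Write $\eta=df/f$ with $f\in k(W)$. For $g\in k(W_0)$ with $dg\wedge\eta\ne0$, define $v_g$ by $dg\wedge\eta=v_g\,i_\varepsilon\vol$. It has odd weight. Put $\partial u=\{u,v_g\}/v_g$. For another choice $g'$, the ratio $v_{g'}/v_g$ is $\partial g'/\partial g$, computed in the $2$-basis $(f,g)$. It is killed by $\partial/\partial g$, so it is central for the bracket. Hence $\partial$ does not depend on $g$. We have $\partial g=v_g\ne0$ and $\partial v_g=0$, so the kernel has index $2$.

The bracket vanishes along $N$, and $dv_g/v_g$ has simple poles exactly where $v_g$ has odd order. At a prime divisor of $V_0$ not over $\cB$, we can choose $g$ so that $v_g$ has the same order as $N=2A$. This gives $(\partial)\ge N-\cB$. Locally an element of $M$ is a regular function divided by the square of an equation of $A$. So its derivative has no poles outside $\cB$, and (\ref{const}) applies.
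\end{proof}

\subsection{The vanishing of $H^1(\cO_Z)$}
\begin{proposition}\label{H1}
$H^1(\cO_Z)=0$.
\end{proposition}
\begin{proof}
Suppose not. Then there is no fibration, by Proposition \ref{fib}. Take $u$ as in (\ref{u}), with polar divisor $F\le A$. We have $u\in K'$, and $F^2\ge4$ by Lemma \ref{even}.

Let $\Sigma_X$ be the normalization of $X$ in $k(Z)$, and put $\Sigma'=\Sigma_X^\partial$. Apply (\ref{RS}) to $\partial$ on ${\rm Spec}_X\bigoplus\cO_X(jK_X)$, where $\cB$ is contracted. Then adjoin the roots of $\varphi$ to the quotient, as in Proposition \ref{cond}. We find that $-K_{\Sigma'}$ is the sum of a divisor at least $N$ and the effective conductors of this tower. In particular $-K_{\Sigma'}\ge2F'$, where $F'$ is the polar divisor of $u$ on $\Sigma'$.

Let $k(\sigma)$ be the algebraic closure of $k(u)$ in $K'$, and let $\rho$ be its degree over $k(u)$. Let $\Gamma$ and $\Gamma'$ be general fibers of $\sigma$ on $\Sigma$ and $\Sigma'$. Then $F\equiv\rho\Gamma$ and $2\Gamma'^2\ge\Gamma^2$, so $\rho^2\Gamma'^2\ge2$. Lemma \ref{curve} gives
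$$2\rho\Gamma'^2\le-K_{\Sigma'}\cdot\Gamma'\le\tilde\Gamma'^2+2 .$$

\smallskip
(1) {\bf The case $\tilde\Gamma'^2>0$ or $\rho\Gamma'^2=1$.} If $\tilde\Gamma'^2>0$, then $\rho=1$ and $\tilde\Gamma'^2=\Gamma'^2=2$. Otherwise $\Delta_{\Sigma'}\cdot\tilde\Gamma'=0$, so $1/\rho=\Gamma'^2\ge1/2$. Then $\rho=2$, and the only base point is of type $A_1$. In both cases equality holds throughout, $F^2=4$, $F$ is the pull-back of $F'$, and $|F'|$ maps $\Sigma'$ birationally onto a quadric $Q$.

The conductors of the tower are orthogonal to $F'$. As in (D3), it follows that $H^0(\Sigma',F')$ is graded modulo $I$, so it lies in $H^0(Z,F)$. Since $F^2=4$, it defines an equivariant morphism $\psi:Z\to Q$ of degree $2$. If $Q$ were smooth, $\mu_I$ would preserve each ruling, because $m$ is odd, and we would get a fibration. So $Q$ is a cone.

Let $g:W\to\bar W$ be the birational contraction defined by $F$. The pair $(W,B-\{j\Theta\})$ is klt, where braces denote the fractional part. Relative Kawamata--Viehweg vanishing holds for birational morphisms of surfaces in all characteristics \cite[Theorem 3.3]{Ta}. So $R^1g_*\cO_W(\lfloor j\Theta\rfloor)=0$. The sheaves $g_*\cO_W(\lfloor j\Theta\rfloor)$ are reflexive, since $\Theta$ is a pull-back. Thus $\psi_*\cO_Z$ is reflexive of rank $2$, and $H^1(\cO_Z)=H^1(Q,\psi_*\cO_Z)$.

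The toric surface $Q$ is $F$-regular, so $\cO_Q$ is locally a direct summand of $\psi_*\cO_Z$. The quotient is therefore reflexive of rank $1$. Such sheaves on $Q=\PP(1,1,2)$ have no first cohomology. So $H^1(\cO_Z)=0$, a contradiction.

\smallskip
(2) {\bf The case $\tilde\Gamma'^2=0$ and $\rho\Gamma'^2<1$.} The positive integer $F\cdot\Gamma=\rho\Gamma^2$ is less than $2$. So $\Gamma^2=1/\rho$, $F^2=\rho$, and $\Gamma$ is reduced. In Lemma \ref{pencil} we have $d_0\mid\rho$ and $d_0/\rho\in\ZZ$. Hence $\rho=d_0$ is a power of $2$, and $u$ is a $\rho$-th power in $k(Z)$.

Both $F$ and the zero divisor $F_0$ of $u$ meet $\Gamma$ with multiplicity one. So they meet in a single point of $Z$, and they are smooth divisors of $V$ there. They are transversal, because $u$ takes different values on different curves $\Gamma$. If $\mu_n$ is the stabilizer of this point, then $\rho=F^2=I/n$. The weights of local equations of $F_0$ and $F$ have sum $-1$ modulo $n$, and their difference is the even weight of $u$. So $n$ is odd and $\rho=q$.

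It follows that $u\in k(W_0)$. It defines on $W_0$ a pencil with one simple base point, which is a smooth point. A general member $C$ is Cartier with $C^2=1$, so $K_{W_0}\cdot C$ is odd. Therefore $C$ meets a component $E$ of the boundary of $W_0$. Adjunction on $W_0$ gives $E^2\ge-2n_E$. So on $\Sigma$ the Cartier divisor $G=E/n_E$ satisfies $G^2\ge-q$ and $G\cdot\Gamma\ge1$. Since $G$ is contracted on $\Sigma_X$,
$$2\Gamma'^2\ge\Gamma^2+\frac{(G\cdot\Gamma)^2}{-G^2}\ge\frac2\rho ,$$
a contradiction.
\end{proof}

\subsection{Surfaces of minimal degree}\label{last}
Let $D$ be the polar divisor of $s$.

\begin{lemma}\label{flat}
$H^0(Z,D)\subset K'$.
\end{lemma}
\begin{proof}
Otherwise $\partial z=1$ for some $z\in H^0(Z,D)$. Since $\partial s=0$, this gives $D\ge(\partial)\ge N-\cB$. Along $\cB$ the order of $s$ is odd and that of $N$ is even. So $N-D$ is the sum of the invariant prime divisors $G$ contained in both $\cB$ and $N$.

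For such a $G$, Proposition \ref{smooth} gives $A\cdot G\in\frac12G^2\ZZ$. So $D\cdot G=2A\cdot G-G^2$ is a non-negative multiple of $-G^2$. Add to $D$ those $G$ with $D\cdot G>0$, and call the result $D^+$. Then $D^+$ is nef, and $N=D^++\cB'$ with $\cB'\le\cB$ and $D^+\cdot\cB'=0$. By (\ref{zar}), $M=H^0(Z,D^+)$. Let $c$ be the function attached to $D^+$.

The divisor $D^-=D^+-\cB'$ has even multiplicities along $\cB$, so it descends to a Cartier divisor on $Z/\mu_2$. This surface is a hypersurface in the smooth threefold $V/\mu_2$, and its canonical class pulls back to $-\cB$. The Riemann--Roch theorem gives
$$1+\sum_{j\text{ even}}c(j)\ge1+\tfrac14D^-\cdot(D^-+\cB)=1+\tfrac14D^+\cdot(D^++\cB)\ge1+\tfrac12\sum_jc(j).$$
Thus $\sum_jc(2j)\ge\sum_jc(j)$. On the other hand, $c(2j)\le c(j)$ for all $j$, by Lemmas \ref{M} (4) and \ref{van}. Hence $c(j)=c(2j)=\dots=c(qj)=0$ for all $j$. This is impossible, since $D^+$ is big.
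\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{van}, $h^0(Z,D)=2+D^2/2$ with $D^2\in4\ZZ$. The weights of $H^0(Z,D)$ are $0$, $1$ and pairs $j,j+L$. Since $L$ is even, their sum is odd.

Let $Y$ be the image of $Z$ under $|D|$; the group $\mu_I$ acts on it. If $Y$ were a curve, $D$ would be a multiple $\nu G$ of an invariant class with $\nu\ge1+D^2/2$. This is impossible, as $D^2=\nu^2G^2\ge2\nu^2$. So $Y$ is a surface of degree at least $D^2/2$. By Lemma \ref{flat}, $Z\to Y$ is a morphism of degree $2$ and $Y$ has minimal degree. Thus $Y$ is the Veronese surface or a rational normal scroll, possibly a cone \cite{EH}.

For the Veronese surface the weights have the form $a+h_i+h_j$ with $1\le i\le j\le3$, and their sum is even. So $Y$ is a scroll.

We claim that $\mu_I$ preserves a ruling of $Y$. If $Y$ is smooth, this holds because $\mu_q$ is connected and $m$ is odd. For a cone of degree at least $3$, the partial derivatives of the quadrics through $Y$ span the linear forms vanishing at the vertex. So the vertex is fixed. A quadric cone has an equation $x_0x_1+ax_2^2+bx_3^2$ in homogeneous coordinates, with all terms of the same weight. If $ab\ne0$, the sum of the four weights is even. So $ab=0$, and again the vertex is fixed. This proves the claim.

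Let $\sigma$ be a homogeneous function defining the ruling, with polar divisor $G$. Then $D\cdot G\le2$, so $G^2\le1$ by the Hodge index theorem. Being even, $G^2$ is zero. Thus $W$ has a fibration, and Proposition \ref{fib} gives $n=2$ and $r=I/2\ge12$. The weight $w$ of $\sigma$ is even, because $\dv\sigma$ is vertical. Let $\rho$ be the order of $w$, and write $G\equiv\theta F$ with $F$ the fiber class. Then $\theta\ge1/\rho$. Since $F/r$ is numerically equivalent to an invariant divisor, $D\cdot F\ge r$. So $\theta\le2/r$ and $\rho\ge6$.

The space $H^0(Z,D)$ spans a plane over $k(\sigma)$. So its even and odd parts have the form $u\cdot\la1,\sigma,\dots,\sigma^e\ra$ with $u$ homogeneous, and for one of them $e>0$. Let $\zeta\in{\bf C}$ be a primitive $I$-th root of unity, and sum $\zeta^j$ over the weights of that part. The pairs $j,j+L$ cancel, so
$$|1+\zeta^w+\dots+\zeta^{ew}|=1 .$$
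Hence $\rho$ divides $e$ or $e+2$, and $e\ge\rho-2$. Now $N-eG$ is numerically equivalent to an effective divisor. Proposition \ref{fib} gives
$$\frac23\le\frac{\rho-2}{\rho}\le e\theta\le\frac4r\le\frac13 .$$
This contradiction shows that there is no counterexample.
\end{proof}

\end{document}
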